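\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\GG}{\mathbf{\Gamma}_n}
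\newcommand{\GGG}{\mathbf{\Gamma}_{n-1}}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathsf{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Qc}{Q_{\mathsf{CM}}}
\newcommand{\Vr}{V_{\mathrm{reg}}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1.}\enspace}

\begin{document}

\centerline{\Large\textbf{Tautological bimodules and the}}
\vskip 3pt
\centerline{\Large\textbf{Harish-Chandra isomorphism for wreath-products}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

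\begin{abstract}
We give a short, elementary proof of the theorem of Etingof, Gan, Ginzburg
and Oblomkov that the spherical symplectic reflection algebra of a
wreath-product is a quantum Hamiltonian reduction attached to an extended
Dynkin quiver. Each of the two algebras has a tautological bimodule, the two
bimodules satisfy the same quadratic relation, and we show that this relation
determines the algebra. The proof treats all finite subgroups of $SL_2(\C)$
and all parameters at once. It uses no Dunkl operators, radial parts,
symplectic resolutions or Procesi bundles.
\end{abstract}

\centerline{\sf Table of Contents}
\begin{center}\footnotesize
\begin{tabular}{ll}
1.&{\tt Introduction}\\
2.&{\tt Invariants and covariants}\\
3.&{\tt Rigidity}\\
4.&{\tt Two quantizations}\\
5.&{\tt Appendix: Proof of Lemma \ref{symbols}}
\end{tabular}
\end{center}

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of
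\cite{EGGO}, which describes the spherical subalgebra of a wreath-product
symplectic reflection algebra by quantum Hamiltonian reduction.
We first set up the two algebras to be compared.

\subsection{Symplectic reflection algebras.}
The ground field is $\C$. Fix $n\geq1$, a symplectic plane $(L,\omega)$ with a
basis $x,y$ such that $\omega(x,y)=1$, and a finite subgroup
$\G\subset Sp(L)$. The group $\GG=S_n\ltimes\G^n$ acts on $L^n$. A subscript
$(\ell)$ places an element in the $\ell$-th factor, and $s_{\ell m}$ denotes a
transposition. Fix $k\in\C$ and a central element
$c=\sum_{\ga\neq1}c_\ga\ga$ of $\C\G$, and put
$$t:=1/|\G|,\qquad \nu:=k|\G|/2 .$$
The algebra $\hh=\hh_{t,k,c}(\GG)$ is the quotient of $T(L^n)\rtimes\GG$ by
the relations
\begin{align}
[x_{(\ell)},y_{(\ell)}]&=t+c_{(\ell)}+\frac k2\sum_{m\neq\ell}\sum_{\ga\in\G}
s_{\ell m}\ga_{(\ell)}\ga_{(m)}^{-1},\label{rel1}\\
[u_{(\ell)},v_{(m)}]&=-\frac k2\sum_{\ga\in\G}\omega(\ga u,v)\,
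s_{\ell m}\ga_{(\ell)}\ga_{(m)}^{-1},\qquad u,v\in L,\ \ell\neq m.\label{rel2}
\end{align}
Filter $\hh$ by $\deg L^n=1$, $\deg\GG=0$. The PBW theorem states that
$\gr\hh=S(L^n)\rtimes\GG$; see \cite[Theorem 1.3 and the remark after it]{EG}
and \cite[Lemma 3.1.1]{GG}. We write $\e$ and $e_\G$ for the averaging
idempotents of $\GG$ and $\G$. The \emph{spherical subalgebra} is $\e\hh\e$.

\subsection{Quivers and Hamiltonian reduction.}
Let $N_i$, $i\in I$, be the simple $\G$-modules, with $N_o$ trivial, and let
$\delta_i=\dim N_i$. Let $Q$ be any orientation of the McKay graph. If
$\G\neq\{1\}$, this graph has no loops, and it has
$\dim\Hom_\G(L\ot N_i,N_j)$ edges between $i$ and $j$. If $\G=\{1\}$, it is a
single loop. Adding a vertex $s$ and an arrow $s\to o$ gives the quiver $\Qc$.
We use the dimension vector $\alpha_s=1$, $\alpha_i=n\delta_i$.

Let $\D$ be the algebra of polynomial differential operators on
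$\Rep_\alpha(\Qc)$, with the Bernstein filtration. The action of
$\GL(\alpha)=\prod_i\GL_{\alpha_i}$ gives a Lie algebra map
$\xi:\mathfrak{gl}(\alpha)\to\D$, where
$(\xi_hf)(q)=\frac{d}{d\tau}f(e^{-\tau h}q)|_{\tau=0}$, and a moment map $\mu$
on $T^*\Rep_\alpha(\Qc)$. The fiber $\mu^{-1}(0)$ is always understood as a
scheme. For $i\in I$, put
$$\lambda_i:=\tr(t+c\,;N_i),\qquad
\partial_i:=n\Bigl(-\delta_i+\sum\nolimits_{a:i\to j}\delta_j\Bigr),$$
where the sum is over the arrows of $Q$ that leave $i$. Define a character
$\chi(h)=\sum\chi_i\tr h_i$ of $\mathfrak{gl}(\alpha)$ by
\begin{equation}\label{chi}
\chi_s=n(\nu-1),\qquad \chi_o=\lambda_o-\partial_o-\nu,\qquad
\chi_i=\lambda_i-\partial_i\quad(i\in I\smallsetminus\{o\}).
\end{equation}
This is the character called $\chi'$ in \cite{EGGO}. The \emph{quantum
Hamiltonian reduction} is the filtered algebra
$$\A:=\bigl(\D/\D\cdot\mathrm{Im}(\xi-\chi)\bigr)^{\GL(\alpha)}
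=\D^{\GL(\alpha)}\big/\bigl(\D\cdot\mathrm{Im}(\xi-\chi)\bigr)^{\GL(\alpha)}.$$

\subsection{Main result.}
We will prove the following.

\begin{theorem}\label{main}
For all $\G$, $n$, $k$ and $c$, there is an isomorphism of filtered algebras
$$\Phi_{k,c}:\ \A\xrightarrow{\ \sim\ }\e\hh_{t,k,c}(\GG)\e .$$
Moreover, the natural map $\C[\mu^{-1}(0)]^{\GL(\alpha)}\to\gr\A$ is bijective,
and $\gr\Phi_{k,c}$ gives an isomorphism of graded Poisson algebras
$\C[\mu^{-1}(0)]^{\GL(\alpha)}\xrightarrow{\sim}\gr(\e\hh_{t,k,c}(\GG)\e)$.
\end{theorem}

For $\G$ not cyclic of odd order, this is the main theorem of
\cite[\S1.4]{EGGO}, which settled a conjecture made in \cite{EG}. The case
$n=1$ is due to Holland \cite{Ho}. The case $\G=\{1\}$ is due to
Etingof--Ginzburg \cite{EG} and Gan--Ginzburg \cite{GG2}, and the case of
cyclic $\G$ to Oblomkov \cite{Ob} and Gordon \cite{Go}.

We know of two earlier proofs for non-cyclic $\G$. The one in \cite{EGGO} maps
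both algebras to twisted differential operators on an open subset of
$(\mathbb P^1)^n$, by radial parts and by new Dunkl operators, and compares the
two maps through a long computation. Losev's proof \cite{Lo1,Lo2} applies to
every $\G$. It rests on the Bezrukavnikov--Kaledin theory of quantizations of a
symplectic resolution, and on the existence of Procesi bundles. There is also a
classification of all filtered quantizations of $L^n/\GG$ in \cite{Lo3}, which
builds on Namikawa's deformation theory.

Beyond standard commutative algebra, the proof below uses the PBW theorem, the
McKay correspondence, the first fundamental theorem of invariant theory and the
Cayley--Hamilton identity.

\subsection{The tautological bimodule.}
Let $\T:=T(L)\rtimes\G$, graded by $\deg L=1$, $\deg\G=0$. Let
$\GGG\subset\GG$ be the wreath-product acting on the last $n-1$ summands of
$L^n$, and put
$$R:=S(L^n)^{\GG},\qquad P:=S(L^n)^{\GGG}.$$
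Then $P$ is a graded $(\T,R)$-bimodule, on which $v\in L$ and $\ga\in\G$ act by
$v_{(1)}$ and $\ga_{(1)}$. Write $\{-,-\}$ for the standard Poisson bracket on
$S(L^n)$, so that $\{x_{(\ell)},y_{(\ell)}\}=1$. All filtrations are indexed
by $\mathbb Z_{\geq0}$.

\begin{definition}\label{quant}
Let $\La\in\C\G$ be central. A \emph{$\La$-quantization} consists of
\begin{itemize}
\item a filtered algebra $\cA$ and a filtered $(\T,\cA)$-bimodule $\cP$, with
identifications $\gr\cA=R$ of graded algebras and $\gr\cP=P$ of graded
bimodules;
\item a $\G$-invariant map of right $\cA$-modules $b^*:\cP\to\cA$ such that
$b^*(\cP_{\leq i})\subset\cA_{\leq i+2}$.
\end{itemize}
Writing $b\in\cP_{\leq0}$ for the element corresponding to $1\in P$, we require:

\smallskip
{\sf(Q1)} $[\cA_{\leq i},\cA_{\leq j}]\subset\cA_{\leq i+j-2}$, and the
induced bracket on $R$ is $t\{-,-\}$;

{\sf(Q2)} $(xy-yx)p+b\cdot b^*(p)=\La p$ for all $p\in\cP$.
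\end{definition}

\subsection{Strategy of the proof of Theorem \ref{main}.}
The theorem follows from the next two statements.

\begin{theorem}[Rigidity]\label{rigid}
Between any two $\La$-quantizations there is a unique isomorphism that induces
the identity on $R$ and on $P$.
\end{theorem}

\begin{proposition}\label{two}
Let $\La:=t+c-\nu e_\G$. Each of $\e\hh\e$ and $\A$ is the algebra of a
$\La$-quantization.
\end{proposition}

Here is the reason for rigidity. At the first order where two $\La$-quantizations
differ, their difference is a first order deformation of $(R,P)$ that satisfies
{\sf(Q2)} with $\La=0$. The commutator of this deformation is a polynomial
bivector field of degree less than $-2$, so it vanishes. A commutative
deformation is locally a family of points of $\mu^{-1}(0)$, so we can evaluate
invariants and covariants on it. We show in \S\ref{classical} that these form
exactly $R$ and $P$. Evaluation therefore trivializes the deformation. The
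details are in \S\ref{rigidity}, and Proposition \ref{two} is proved in
\S\ref{examples}.

\subsection{Sources.}
The new ingredient is Theorem \ref{rigid}, which we have not found in the
literature. The other ingredients are known or are variants of known
statements, and we prove all of them.

The two bimodules and their relation {\sf(Q2)} come from \cite{Ho} and
\cite[\S2]{EGGO}, where they appear as modules over a deformed preprojective
algebra. Deforming a module together with the algebra is also central to
Losev's proof, where the module is the Procesi bundle. Families of quiver
representations over noncommutative bases were studied by Toda \cite{To}.

The isomorphism $\C[\mu^{-1}(0)]^{\GL(\alpha)}\cong R$ is in
\cite[\S7]{EGGO}, where it is deduced from \cite{CB} and \cite{GG2}. Our proof
combines two known arguments. One is the trace induction of \cite[\S12]{EG}
and \cite[\S7.1]{EGGO}, cf.\ \cite[Lemma 2.9]{Na}. The other is the
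Cayley--Hamilton argument for commuting matrices of Domokos \cite{Do} and
Procesi \cite{Pr2}; see also Vaccarino \cite{Va}. The vanishing of brackets of
degree less than $-2$, and the bracket on $\gr(\e\hh\e)$, go back to
\cite[\S2]{EG}. Lemma \ref{symbols} is a local form of the fact that reduction
commutes with $\gr$ for a flat moment map \cite{Ho}.

\section{Invariants and covariants}\label{classical}

\subsection{The moment map.}\label{moment}
Let $E$ be the space of functions on $\G\times\{1,\dots,n\}$, with $\G$ acting
by left translation. Thus $E\cong(\C\G)^n=\bigoplus_iN_i\ot E_i$, where
$\dim E_i=n\delta_i$ and $E_o=E^\G$. Put
$G:=\Aut_\G E=\prod_{i\in I}\GL(E_i)$ and $\g:=\End_\G E$. We reserve $\Tr$ for
the trace on $E$, so that $\Tr h=\sum\delta_i\tr h_i$ for $h\in\g$. Put
$$M_0:=\Hom_\G(L,\End E),\qquad M:=M_0\oplus E^\G\oplus(E^*)^\G .$$
We write a point of $M$ as $(X,Y,b,b^*)$, where $X,Y$ are the images of $x,y$.
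Each point makes $E$ a $\T$-module. The space $M$ has the $G$-invariant
symplectic form
$$\Omega(m_1,m_2)=\Tr(X_1Y_2-Y_1X_2)+b_2^*b_1-b_1^*b_2 .$$

For a vector space $W$, we give $T^*W=W\oplus W^*$ the form
$p_2(q_1)-p_1(q_2)$. In dual coordinates we have $\{q_j,p_l\}=\delta_{jl}$, and
$p_j$ is the symbol of $-\partial/\partial q_j$. A matrix $h$ acting on $W$
gives the operator
\begin{equation}\label{xi}
\xi_h=\sum\nolimits_{j,l}h_{jl}\,q_lp_j,\qquad\text{with symbol}\quad
\mu_h(m)=\tfrac12\Omega(hm,m).
\end{equation}

We identify $M_0$ with $T^*\Rep_{n\delta}(Q)$ as a symplectic $G$-module. For
$\G=\{1\}$, this is done by the pair $(X,Y)$. For $\G\neq\{1\}$, write
$$M_0=\bigoplus\nolimits_{i\neq j}\Hom_\G(L\ot N_i,N_j)\ot\Hom(E_i,E_j).$$
The form $\Omega$ pairs the $(i,j)$ summand with the $(j,i)$ summand. This
pairing is the product of the trace pairing and a perfect pairing of the
multiplicity spaces. It suffices to choose dual bases of the multiplicity
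spaces, indexed by the arrows of $Q$ between $i$ and $j$. Adding $b$ and $b^*$,
we get $M=T^*\Rep_\alpha(\Qc)$.

The group $\GL(\alpha)$ is the product of $G$ and the scalars, which act
trivially. By \eqref{xi}, $\mu_h=\Tr\bigl(h([X,Y]+bb^*)\bigr)$ for $h\in\g$.
Hence $\Z:=\mu^{-1}(0)$ is the subscheme of $M$ given by
\begin{equation}\label{adhm}
[X,Y]+bb^*=0 .
\end{equation}
Define the \emph{invariants} and the \emph{covariants} by
$$\Inv:=\C[\Z]^G=\C[\Z]^{\GL(\alpha)},\qquad \Cov:=(E\ot\C[\Z])^G .$$
Then $\Inv$ is a graded Poisson quotient of $\C[M]^G$, and $\Cov$ is a
$(\T,\Inv)$-bimodule containing $b$. We grade $\Cov$ by the polynomial degree
minus one, so that $\deg b=0$.

\subsection{The slice.}\label{slice}
Put $V:=(L^*)^n=\Spec S(L^n)$. For $u=(u_1,\dots,u_n)\in V$, define a point
$\jmath(u)\in\Z$ as follows. An element $v\in L$ acts on $E$ as multiplication
by the function $(\ga,i)\mapsto v(\ga u_i)$, the vector $b$ is the constant
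function $1$, and $b^*=0$. For $f\in\Inv$ and $\psi\in\Cov$, define functions
on $V$ by
$$(\res f)(u):=f(\jmath(u)),\qquad (\res\psi)(u):=\psi(\jmath(u))(1,1).$$

Let $\Vr\subset V$ be the open set where the $n|\G|$ points $\ga u_i$ are
distinct. Its complement has codimension at least $2$, and $\GG$ acts freely on
it. Hence the $R$-module $P$ is locally free over $U:=\Vr/\GG$. The
$\GGG$-orbits in $\GG u$ are distinguished by their first coordinate. So the
fiber of $P$ at the image of $u\in\Vr$ is the space of functions on the points
$\ga u_i$. In other words, \emph{this fiber is the $\T$-module $E$ defined by
$\jmath(u)$, and $1\in P$ corresponds to $b$.}

\subsection{Restriction to the slice.}
The next result is used twice: in the proof of rigidity, and to compute
$\gr\A$.

\begin{proposition}\label{restr}
{\sf(i)} We have $b^*\psi=0$ for all $\psi\in\Cov$.

{\sf(ii)} The map $\res$ gives an isomorphism of graded algebras
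$\Inv\to R$, and an isomorphism of graded bimodules $\Cov\to P$ that sends $b$
to $1$. In particular, $1$ generates the bimodule $P$.

{\sf(iii)} For $f,g\in\Inv$, we have $\res\{f,g\}=t\{\res f,\res g\}$.
\end{proposition}

\begin{proof}
\step1 Let $\GL(E)$ act on tuples consisting of several matrices, a vector $b$
and a covector $b^*$. The first fundamental theorem \cite{Pr1} says that the
invariants are generated by the functions $\Tr w$ and $b^*wb$, where $w$ is a
monomial in the matrices. It also says that the $E$-valued covariants are
generated over the invariants by the $wb$.

Take the matrices to be $X$, $Y$ and one matrix for each $\ga\in\G$. Consider
the tuples in which the latter form a representation isomorphic to $(\C\G)^n$
and $(X,Y,b,b^*)$ is equivariant. They form a closed subvariety isomorphic to
$\GL(E)\times_GM$. Since the groups are reductive, it follows that $\Inv$ is
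generated by the $\Tr w$ and $b^*wb$, and that $\Cov$ is generated over $\Inv$
by the $wb$, where $w\in\T$.

\step2 We show that $b^*wb=0$ in $\C[\Z]$, by induction on $\deg w$. This will
prove {\sf(i)}. Put $z:=xy-yx$. If $w=w'zw''$, then \eqref{adhm} and the
induction hypothesis give $b^*wb=-(b^*w'b)(b^*w''b)=0$. The algebra
$\T/(z)=S(L)\rtimes\G$ is spanned by the elements $v^m\ga$ with
$0\neq v\in L$, and $\ga b=b$. So it remains to treat $w=v^m$. Choose $v'\in L$
with $z=[v,v']$. Then $b^*v^mb=-\Tr(v^m[v,v'])=0$.

It follows that $w'zw''b=0$ and $\Tr(w'zw'')=-b^*w''w'b=0$. Thus $wb$ and
$\Tr w$ depend only on the image of $w$ in $S(L)\rtimes\G$.

\step3 Let $\ga\neq1$. For $v\in L$ and $f\in S(L)$, we have
$[v,f\ga]=(v-\ga v)f\ga$, and $1-\ga$ is invertible on $L$. Also $\Tr\ga=0$.
Hence $\Tr(f\ga)=0$ for all $f\in S(L)$. Moreover, $\Tr f$ does not change when
$f$ is averaged over $\G$. Put $O:=S(L)^\G$. We conclude that $\Inv$ is
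generated by the elements
$$\pi(f):=\Tr(fe_\G)=\Tr(f)/|\G|,\qquad f\in O,$$
and that $\Cov$ is generated over $\Inv$ by the $gb$ with $g\in S(L)$. Note
that $\pi(1)=n$. Directly from the definitions,
$$\res\pi(f)=f_{(1)}+\dots+f_{(n)},\qquad \res(gb)=g_{(1)}.$$
Therefore $\res$ maps $\Inv$ to $R$ and $\Cov$ to $P$, and it respects the
gradings and the bimodule structures.

Both maps are surjective. Indeed, $R=(O^{\ot n})^{S_n}$ is spanned by the
tensors $f^{\ot n}$. By Newton's formulas, $f^{\ot n}$ is a polynomial in the
$\res\pi(f^j)$. For the same reason,
$P=S(L)\ot(O^{\ot(n-1)})^{S_{n-1}}$ is generated as an algebra by the $g_{(1)}$
and the $\res\pi(f)-f_{(1)}$.

\step4 Let $A_1,\dots,A_n$ be $n\times n$ matrices over a commutative
$\C$-algebra. The antisymmetrizer of $S_{n+1}$ vanishes on
$(\C^n)^{\ot(n+1)}$. Contracting it with $A_1\ot\dots\ot A_n$ gives the
polarized Cayley--Hamilton identity. This identity writes
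$\tr A_1\cdots\tr A_n\cdot\mathrm{Id}$ as a linear combination of terms of the
form
$$(\text{a product of fewer than $n$ traces of monomials})\cdot
(\text{a monomial, possibly empty}).$$

Take $A_j$ to be the action on $E^\G\cong\C^n$ of a $\G$-invariant lift of
$f_j\in O$ to $T(L)$. By Step 2, the trace of a monomial in the $A_j$ is $\pi$
of the corresponding product of the $f_j$. Apply the identity to $b$, and then
apply a lift of $g\in S(L)$. This expresses $\pi(f_1)\cdots\pi(f_n)\,gb$
through similar covariants with fewer than $n$ factors $\pi$. Next, multiply
the identity by $A_{n+1}$ and take the trace. This expresses a product of $n+1$
factors $\pi$ through products of at most $n$ factors. Since $\pi(1)=n$, we
obtain graded surjections
\begin{align*}
S^n(O)&\twoheadrightarrow\Inv,&
f_1\cdots f_n&\mapsto\pi(f_1)\cdots\pi(f_n),\\
S(L)\ot S^{n-1}(O)&\twoheadrightarrow\Cov,&
g\ot f_1\cdots f_{n-1}&\mapsto\pi(f_1)\cdots\pi(f_{n-1})\,gb .
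\end{align*}
Their sources have the same finite dimension in each degree as $R$ and $P$,
respectively. Hence the surjections of Step 3 are bijective. This proves
{\sf(ii)}.

\step5 It suffices to check {\sf(iii)} for the generators $\Tr w$, $w\in T(L)$,
which are functions on $M_0$. The group $\G$ permutes the standard basis of
$E$. So $M_0$ is the $\Omega$-orthogonal sum of the subspace where $X,Y$ are
diagonal and the subspace where they have zero diagonal. The map $\jmath$
identifies $V$ with the first subspace, and $\Omega$ restricts on it to
$|\G|\sum_\ell dx_{(\ell)}\wedge dy_{(\ell)}$. At a point of the first
subspace, $d\Tr w$ vanishes on the second one. Hence the bracket of two
generators restricts to $|\G|^{-1}$ times the standard bracket of their
restrictions.
\end{proof}

\section{Rigidity}\label{rigidity}

\subsection{First order deformations.}
Let $\eps^2=0$. A \emph{commutative first order deformation} of $(R,P)$
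consists of
\begin{itemize}
\item a commutative algebra structure $\wt R$ on $R[\eps]$;
\item a $(\T,\wt R)$-bimodule structure $\wt P$ on $P[\eps]$, for which $b:=1$
is $\G$-invariant;
\item a $\G$-invariant $\wt R$-linear map $b^*:\wt P\to\wt R$ that satisfies
{\sf(Q2)} with $\La=0$.
\end{itemize}
These structures must be $\C[\eps]$-linear. Modulo $\eps$ they must reduce to
the given structures on $R$ and $P$, and to $b^*=0$. Isomorphisms are required
to be $\C[\eps]$-linear, to preserve $b$ and $b^*$, and to be the identity
modulo $\eps$. The \emph{trivial} deformation is obtained by extension of
scalars, with $b^*=0$.

\begin{lemma}\label{first}
There is a unique isomorphism from the trivial deformation to any given
commutative first order deformation.
\end{lemma}

\begin{proof}
View $\wt R$ and $\wt P$ as sheaves on $\Spec\wt R$, which has the same
underlying space as $\Spec R$. By Hartogs' theorem on $V$, the sections of $R$
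and $P$ over $U$ are just $R$ and $P$. The same holds for $\wt R$ and $\wt P$,
because they are extensions of $R$ by $R$ and of $P$ by $P$.

Let $u\in\Vr$. By \S\ref{slice}, evaluation at $u$ is a $\G$-equivariant
surjection $\wt P\to E$. Choose an equivariant section of it. Near the image of
$u$ in $U$, the resulting map $E\ot\wt R\to\wt P$ is an isomorphism modulo
$\eps$. It is therefore an isomorphism there, as both sides are free over
$\C[\eps]$. In this local frame, $x,y,b,b^*$ are given by equivariant matrices
of functions, and {\sf(Q2)} becomes \eqref{adhm}. Since $\wt R$ is commutative,
these matrices define a morphism from an open subscheme of $\Spec\wt R$ to
$\Z$. It takes the value $\jmath(u)$ at the image of $u$.

Two equivariant frames differ by a $G$-valued function. So the pull-back of an
invariant is a section of $\wt R$ that does not depend on the frame. Likewise,
the pull-back of a covariant is a well-defined section of $\wt P$. These
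sections glue over $U$. By Proposition \ref{restr}{\sf(ii)} and the first
paragraph, we obtain an algebra map and a compatible bimodule map
$$\theta:\ R\cong\Inv\to\wt R,\qquad\theta:\ P\cong\Cov\to\wt P .$$
We have $\theta(1)=b$, and $b^*\circ\theta=0$ by Proposition
\ref{restr}{\sf(i)}.

For $f\in\Inv$, the value of $\theta(f)$ at the image of $u$ is
$f(\jmath(u))$. Thus $\theta$ is the identity on $R$ modulo $\eps$. The same
holds on $P$, since $1$ generates this bimodule. Hence the $\C[\eps]$-linear
extension of $\theta$ is an isomorphism from the trivial deformation.

Finally, the construction of $\theta$ commutes with isomorphisms of
deformations. For the trivial deformation it gives the inclusions
$R\subset R[\eps]$ and $P\subset P[\eps]$, since we may use frames that do not
involve $\eps$. This proves uniqueness.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}.}
Given a $\La$-quantization, choose filtered linear isomorphisms $R\to\cA$ and
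$P\to\cP$ that induce the identity on associated graded spaces. They send $1$
to $1$ and to $b$, respectively. The quantization is then described by a
collection $\sigma$ of four linear maps
$$R\ot R\to R,\qquad P\ot R\to P,\qquad \T\ot P\to P,\qquad b^*:P\to R .$$
Write $\sigma=\sum_{d\geq0}\sigma_d$, where the first three maps in $\sigma_d$
have degree $-d$ and the last one has degree $2-d$. The leading term $\sigma_0$
consists of the given structures on $R$ and $P$, together with $b^*_0=0$. The
last equality is the leading term of {\sf(Q2)}.

Let $\sigma$ and $\sigma'$ describe two $\La$-quantizations. Suppose that
$\sigma_j=\sigma'_j$ for all $j<d$, where $d\geq1$. We will change the
identifications used for $\sigma'$ so that $\sigma_d=\sigma'_d$ as well.

\step1 Consider the collection of $\C[\eps]$-linear maps
$$\wt\sigma:=\sigma_0+\eps\,(\sigma'_d-\sigma_d).$$
It satisfies all the axioms of a commutative first order deformation, except
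possibly commutativity. Indeed, the algebra and bimodule axioms, the invariance
of $b$, the linearity and invariance of $b^*$, and {\sf(Q2)} are identities of
degree at most two in $\sigma$. Take the order $d$ part of such an identity for
$\sigma'$, and subtract the same part for $\sigma$. All terms that involve only
components of order less than $d$ cancel. This includes the term $\La p$ in
{\sf(Q2)}, which contributes only through $\sigma_{d-2}$. What remains is the
coefficient of $\eps$ in the same identity for $\wt\sigma$, with $\La=0$.

\step2 The algebra defined by $\wt\sigma$ is commutative. To see this, write
its commutator as $[f,g]=\eps\beta(f,g)$ for $f,g\in R$. Then $\beta$ is a skew
biderivation of $R$ of degree $-d$. If $d\leq2$, then $\beta=0$, because both
quantizations satisfy {\sf(Q1)}.

Let $d>2$. The map $\Vr\to U$ is \'etale, so $\beta$ lifts to a homogeneous
bivector field on $\Vr$. By Hartogs' theorem, this field extends to $V$. Its
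coefficients in linear coordinates are polynomials of degree $2-d<0$. Hence
$\beta=0$ in this case too.

\step3 Let $\eta$ be a pair of linear maps $R\to R$, $P\to P$. Pulling
$\wt\sigma$ back along $1+\eps\eta$ adds to it a term $\eps\eta^\sharp$, which
is linear in $\eta$ and is built from $\eta$ and $\sigma_0$ only. For example,
its first component is $(f,g)\mapsto\eta(f)g+f\eta(g)-\eta(fg)$. By Lemma
\ref{first}, there is an $\eta$ with
$$\sigma'_d-\sigma_d+\eta^\sharp=0 .$$
The map $\eta\mapsto\eta^\sharp$ respects degrees, so we may replace $\eta$ by
its component of degree $-d$. Now compose the identifications used for
$\sigma'$ with $1+\eta$. This leaves $\sigma'_j$ unchanged for $j<d$ and adds
$\eta^\sharp$ to $\sigma'_d$. Thus we have achieved $\sigma'_d=\sigma_d$.

\step4 The correction made at order $d$ is the identity on elements of degree
less than $d$. So the successive corrections stabilize on every element, and in
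the limit $\sigma'=\sigma$. This gives the required isomorphism.

For uniqueness, suppose that an automorphism of $\sigma$ has the form
$1+\eta+(\text{terms of degree}<-d)$, where $\eta$ has degree $-d<0$. Then
$\eta^\sharp=0$ and $\eta(1)=0$. So $1+\eps\eta$ is an automorphism of the
trivial deformation, and $\eta=0$ by Lemma \ref{first}.\qed

\section{Two quantizations}\label{examples}

In this section we prove Proposition \ref{two}. Throughout,
$\La=t+c-\nu e_\G$.

\subsection{The spherical subalgebra.}
Let $\e'$ be the averaging idempotent of $\GGG$, and put
$$\cA:=\e\hh\e,\qquad\cP:=\e'\hh\e,\qquad b:=\e,\qquad
b^*(p):=-n\nu\,\e p .$$
An element $w\in\T$ acts on $\cP$ as left multiplication by $w_{(1)}$, which
commutes with $\GGG$. By the PBW theorem, the map $f\mapsto f\e$ identifies $R$
with $\gr\cA$ and $P$ with $\gr\cP$.

The elements $1,s_{12},\dots,s_{1n}$ represent the left cosets of
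$\G\times\GGG$ in $\GG$. Therefore
$$\frac k2\sum_{m\neq1}\sum_{\ga\in\G}s_{1m}\ga_{(1)}\ga_{(m)}^{-1}\,\e'
=\nu\sum_{m\neq1}s_{1m}(e_\G)_{(1)}\e'=n\nu\,\e-\nu\,(e_\G)_{(1)}\e'.$$
With this identity, \eqref{rel1} gives {\sf(Q2)}.

To check {\sf(Q1)}, let $f\in R$ be homogeneous of degree $m$, and let
$\hat f\in\hh$ be the image of the corresponding symmetric tensor. The elements
$\hat f\e$ span $\cA$, compatibly with the filtration, and
$[\hat f\e,\hat g\e]=[\hat f,\hat g]\e$. The element $\hat f$ commutes with
$\GG$, and $[\hat f,L^n]\subset\hh_{\leq m-1}$. So $[\hat f,-]$ induces a
derivation $D$ of $\gr\hh$ of degree $m-2$. For $g\in S(L^n)$, write
$D(g)=\sum_{\rho\in\GG}D_\rho(g)\rho$ with $D_\rho(g)\in S(L^n)$.

The component $D_1$ is a derivation of $S(L^n)$. By \eqref{rel1} and
\eqref{rel2}, it agrees with $t\{f,-\}$ on $L^n$, and hence everywhere. For
$\rho\neq1$, choose $v\in L^n$ with $\rho(v)\neq v$. Applying $D$ to $gv=vg$
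gives
$$D_\rho(g)\,(\rho(v)-v)=D_\rho(v)\,(\rho(g)-g).$$
So $D_\rho(g)=0$ for $g\in R$. Thus $D(g)=t\{f,g\}$ for $g\in R$, which is
{\sf(Q1)}.

\subsection{The Hamiltonian reduction.}\label{reduction}
For $h\in\g$, put $\partial(h):=\sum_{i\in I}\partial_i\tr h_i$. The McKay
correspondence gives
$2\delta_i=\sum_{a:i\to j}\delta_j+\sum_{a:j\to i}\delta_j$. This yields the
first of the following formulas, and \eqref{chi} yields the second:
\begin{equation}\label{params}
\partial(h)=-\tfrac12\tr\bigl(h\,;\Rep_{n\delta}(Q)\bigr),\qquad
\chi(h)+\partial(h)=\Tr(\La h),\qquad h\in\g .
\end{equation}
Taking $h=1$, we get $\sum_{i\in I}\alpha_i\chi_i=n(1-\nu)=-\chi_s$. So $\chi$,
like $\xi$, vanishes on the scalars in $\mathfrak{gl}(\alpha)$, and we may
replace $\GL(\alpha)$ by $G$. Put
$$\cQ:=\D/\D\cdot(\xi-\chi)(\g),\qquad \cA:=\cQ^G=\A,\qquad
\cP:=(E\ot\cQ)^G .$$

By \S\ref{moment}, $\D$ is generated by the linear functions on $M$, with the
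relations $[z,z']=\{z,z'\}$. We may thus regard $X,Y,b,b^*$ as $G$-invariant
matrices with entries in $\D$. Left multiplication by $X$ and $Y$, together
with the action of $\G$ on $E$, makes $\cP$ a $(\T,\A)$-bimodule. The column
$b$ defines an element of $\cP$, and multiplication by the row $b^*$ is a
$\G$-invariant map of right $\A$-modules $\cP\to\A$. We give $\cP$ the
Bernstein filtration, shifted so that $\deg b=0$. Then
$b^*(\cP_{\leq i})\subset\A_{\leq i+2}$.

To compute the associated graded objects we use the following lemma, which is
proved in the Appendix.

\begin{lemma}\label{symbols}
Let $m\in\Z$ be a point whose stabilizer in $\g$ is zero. Then the principal
symbol of every element of $\D\cdot(\xi-\chi)(\g)$ vanishes at $m$.
\end{lemma}

The lemma applies to $m=\jmath(u)$ for $u\in\Vr$, because $E=S(L)b$ at such a
point. Hence $\gr\cQ=\C[\Z]/K$, where the ideal $K$ vanishes on $\jmath(\Vr)$,
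and so on $\jmath(V)$. Therefore $\res$ kills $K^G$ and $(E\ot K)^G$. By
Proposition \ref{restr}{\sf(ii)}, both spaces are zero. Since $G$ is reductive,
we obtain
\begin{equation}\label{gr}
\gr\A=\Inv\cong R,\qquad\gr\cP=\Cov\cong P .
\end{equation}
The algebra $\A$ is a filtered quotient of $\D^G$, so {\sf(Q1)} follows from
Proposition \ref{restr}{\sf(iii)}.

It remains to check {\sf(Q2)}. Consider the element
$\mathsf m:=XY-YX+bb^*$ of $\g\ot\D$.

\begin{lemma}\label{order}
For $h\in\g$, we have $\Tr(h\mathsf m)=\xi_h+\partial(h)+n\Tr h$.
\end{lemma}

\begin{proof}
By \eqref{xi}, $\xi_h=\xi^0_h+\Tr(h\,bb^*)$, where $\xi^0_h$ comes from the
action on $\Rep_{n\delta}(Q)$. The operators $\xi^0_h$ and $\Tr(h(XY-YX))$ have
the same symbol. We compare each with the symmetrically ordered lift $S_h$ of
this symbol. By \eqref{xi} and \eqref{params}, $S_h=\xi^0_h+\partial(h)$.

Let $(\phi_a)$ be a basis of $M_0$, with coordinates $z_a$. Then
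$$\Tr(h(XY-YX))=\sum\nolimits_{a,a'}\Omega(h\circ\phi_a,\phi_{a'})\,z_az_{a'}.$$
This exceeds $S_h$ by
$\frac12\sum\Omega(h\circ\phi_a,\phi_{a'})\{z_a,z_{a'}\}$, which is half the
trace of the operator $\phi\mapsto h\circ\phi$ on $M_0$. Since
$L\ot E\cong E\oplus E$ as $\G$-modules, we have
$M_0=\Hom_\G(L\ot E,E)\cong\g\oplus\g$ as left $\g$-modules. Left
multiplication by $h$ on $\g$ has trace $\sum_in\delta_i\tr h_i=n\Tr h$. Hence
$\Tr(h(XY-YX))=S_h+n\Tr h$.
\end{proof}

On $\cQ$, left multiplication by $\xi_h-\chi(h)$ coincides with the adjoint
action of $h\in\g$. An element $p\in\cP$ is $G$-invariant, so
$(1\ot\xi_h)p=\chi(h)p-(h\ot1)p$. By Lemma \ref{order} and \eqref{params}, it
follows that
$$\bigl(1\ot\Tr(h\mathsf m)\bigr)p=\Tr\bigl((\La+n)h\bigr)\,p-(h\ot1)p .$$
Let $(h_a)$ and $(h^a)$ be bases of $\g$ that are dual with respect to $\Tr$.
Then $\mathsf m=\sum_ah^a\ot\Tr(h_a\mathsf m)$, and $\sum_ah^ah_a$ acts on
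$E_i$ by $\dim E_i/\delta_i=n$. Therefore
$$\mathsf m\,p=\Bigl(\La+n-\sum\nolimits_ah^ah_a\Bigr)p=\La p .$$
This is {\sf(Q2)}, and Proposition \ref{two} is proved.\qed

\subsection{Proof of Theorem \ref{main}.}
By Proposition \ref{two} and Theorem \ref{rigid}, there is an isomorphism of
filtered algebras $\Phi_{k,c}:\A\to\e\hh\e$ that induces the identity on $R$.
By \eqref{gr}, we have $\gr\A=\C[\mu^{-1}(0)]^{\GL(\alpha)}$, and
$\gr\Phi_{k,c}$ is the restriction map $\res$. It is a Poisson isomorphism by
Proposition \ref{restr}{\sf(iii)} and by {\sf(Q1)} for $\e\hh\e$.\qed

\begin{remark}
Theorem \ref{rigid} also identifies the two bimodules, together with $b$ and
$b^*$. Hence
$$\Phi_{k,c}(b^*wb)=-n\nu\;\e\,w_{(1)}\,\e,\qquad w\in\T .$$
For $k\neq0$, the elements on the right generate $\e\hh\e$, so this formula
determines $\Phi_{k,c}$. Up to the normalization of the arrows, it is the
formula used to define the map in \cite{EGGO}.
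\end{remark}

\section{Appendix: Proof of Lemma \ref{symbols}}

Let $\zeta_1,\dots,\zeta_r$ be the elements $\xi_h-\chi(h)$, for $h$ in a basis
of $\g$, and let $\mu_1,\dots,\mu_r$ be their symbols. The differential of
$\mu_h$ at $m$ is $\Omega(hm,-)$. So the $\mu_i$ have independent differentials
at $m$, and they form a regular sequence in the local ring of $M$ at $m$.

Let $a=\sum a_i\zeta_i$ be nonzero, with $\deg a_i\leq N-2$ for all $i$. Write
$\bar a_i$ for the symbol of $a_i$ in degree $N-2$. We argue by induction on
$N-\deg a\geq0$. If $N=\deg a$, the principal symbol of $a$ is
$\sum\bar a_i\mu_i$, which vanishes at $m$.

If $N>\deg a$, then $\sum\bar a_i\mu_i=0$. All relations among the members of a
regular sequence are Koszul relations. Hence there are polynomials $f$ and
$f_{ij}=-f_{ji}$ with
$$f(m)\neq0,\qquad f\bar a_i=\sum\nolimits_jf_{ij}\mu_j .$$
Passing to a homogeneous component of $f$ that does not vanish at $m$, we may
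assume that $f$ and the $f_{ij}$ are homogeneous, of degrees $l$ and $l+N-4$.
Lift them to elements $\hat f$ and $\hat f_{ij}=-\hat f_{ji}$ of $\D$ of the
same degrees. Then
$$\hat fa=\sum_i\Bigl(\hat fa_i-\sum_j\hat f_{ij}\zeta_j\Bigr)\zeta_i
+\sum_{i<j}\hat f_{ij}[\zeta_j,\zeta_i].$$
Each $[\zeta_j,\zeta_i]$ is a linear combination of $\zeta_1,\dots,\zeta_r$. So
$\hat fa$ is a combination of the $\zeta_i$ with coefficients of degree at most
$l+N-3$, while $\deg\hat fa=l+\deg a$. By induction, the principal symbol of
$\hat fa$ vanishes at $m$. Since $f(m)\neq0$, so does the principal symbol
of $a$.\qed

\end{document}
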